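# A short proof of the Fourier dimension formulas for Mandelbrot cascades

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cai, Cheng, Fang, Li, Qu and Xiao determined the Fourier dimension of dyadic Mandelbrot cascades on the interval and on the circle under the minimal Kahane–Peyrière condition. We give a short, self-contained proof of both theorems. Both lower bounds follow from one first-moment maximal inequality. Both upper bounds follow from an averaging argument for a Laplace transform. The proof also covers dependent sibling weights on $C^2$ curves of nonvanishing curvature, a case previously treated only when all moments are finite.

## 1. Introduction

### The theorem

Let $X=(X_0,X_1)$ be a random vector in $[0,\infty)^2$, whose coordinates may be dependent. Our hypotheses are

$$\mathbb EX_0=\mathbb EX_1=\tfrac12, \tag{B}$$

$$\mathbb E\sum_i X_i\log^+X_i<\infty,\qquad \mathbb E\sum_i X_i\log X_i<0. \tag{KP}$$

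Attach independent copies $X(u)$ of $X$ to the finite binary words $u$, with $X(\varnothing)=X$. Put $L_\varnothing=1$ and $L_{ui}=L_uX_i(u)$. Let $(I_u)_{|u|=n}$ be the usual partition of $[0,1]$ into dyadic intervals of length $2^{-n}$, and let $\mu_n$ have density $2^nL_u$ on $I_u$.

By (B), $\mu_n(g)=\int g\,d\mu_n$ is a martingale for every $g\in L^1[0,1]$. Martingale convergence, applied to a countable dense set of continuous $g$, shows that $\mu_n$ almost surely converges weakly to a measure $\mu$. Its total mass $M$ satisfies $\mathbb EM\le1$. Condition (KP) ensures that $\mathbb P(M>0)>0$ [7, 8], although we shall not use this.

For a finite measure $\eta$ on $\mathbb R^d$, let $\widehat\eta(\xi)=\int e^{-2\pi i\xi\cdot x}d\eta(x)$. With $\sup\varnothing=0$, define

$$\dim_F\eta=\sup\{s\in[0,d]:\ |\widehat\eta(\xi)|=O(|\xi|^{-s/2})\text{ as }|\xi|\to\infty\},$$

$$\dim_E\mu=\sup\Big\{s\in(0,1):\iint\frac{d\mu(x)\,d\mu(y)}{|x-y|^s}<\infty\Big\},\qquad
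\dim_2\mu=\liminf_{n\to\infty}\frac{\log_2\sum_{|u|=n}\mu(I_u)^2}{-n}.$$

Finally, for $q\ge0$ and $1<p\le\infty$, set

$$\rho(q)=\mathbb E\sum_{i:\,X_i>0}X_i^q\in(0,\infty],\qquad 
\gamma_p=\sup_{1\le q<p}\frac{-\log_2\rho(q)}{q}.$$

**Theorem.** *Assume (B) and (KP). Fix a $C^2$ map $f:[0,1]\to\mathbb R^2$ with $\det(f',f'')\ne0$ everywhere, and let $\nu$ be the image of $\mu$ under $f$. Then, almost surely on $\{M>0\}$:*

**(a)** $\dim_F\mu=\dim_E\mu=\dim_2\mu=2\gamma_2$;

**(b)** $\dim_F\nu=\gamma_\infty$.

*Moreover, under (B) alone, for all $R\ge2$,*

$$\mathbb E\sup_{R\le|\xi|\le2R}|\widehat\mu(\xi)|\le C\,R^{-\gamma_2}\sqrt{\log R}, \tag{1}$$

$$\mathbb E\sup_{R\le|\xi|\le2R}|\widehat\nu(\xi)|\le C_a\,R^{-a/2}\log R\qquad(0<a<\gamma_\infty). \tag{2}$$

This contains all three theorems stated in the introduction of [1]; see Section 6.

### Previous results

The problem goes back to Mandelbrot and Kahane. A cascade is called *canonical* if $X_0$ and $X_1$ are independent and identically distributed.

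For canonical cascades, (a) was proved by Chen, Li and Suomala [3] for subexponential weights, and by Chen, Han, Qiu and Wang [4] for weights with all moments finite. Lin, Qiu and Tan [5] obtained the lower bound in (a) for canonical cascades with a moment of order $1+\varepsilon$, using vector-valued martingale inequalities.

Ryou and Suomala [6] proved (a) and (b) for dependent weights with all moments finite. They use a concentration inequality, mixed moment estimates and results from multifractal analysis.

Under (KP) alone, Cai, Cheng, Fang, Li, Qu and Xiao [1] proved (a), and proved (b) for canonical cascades on the circle. Cai, Fang and Qu [2] extended the latter argument to arcs and Jordan curves. The authors of [1] note that their circle method does not extend to dependent weights.

### What is new

The main contribution is the proof, which uses no theorem about cascades or branching processes. It rests on three simplifications.

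1. We compare each martingale increment in $L^1$ with its own random square function (Lemma 1). This needs no tail assumption, so nothing is truncated. The interval bound (1) becomes a geometric series, in place of the recursion and ladder iteration of [1, §5].

2. On a curve, we apply Lemma 1 once, to a family containing both the exponentials and the Riesz kernels centred at their stationary points. The maximum $U$ over this family satisfies $\mathbb EU\le C\sqrt{\log R}\sqrt{\mathbb EU}$, which gives (2). This replaces the good events, phase decomposition, stopping times, capping, Freedman inequality and compensators of [1, §8] and [2]. It also avoids the mixed moments and separate frequency ranges of [6].

3. One short lemma (Lemma 3) gives both upper bounds, for light and heavy tails alike. It replaces the large deviations, embedded Galton–Watson trees and local dimension theorem of [1, §§4, 7], and the multifractal input of [3, 6].

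To our knowledge, (b) is also a new result when the weights are dependent and some moment is infinite.

Several ingredients are borrowed. Estimating martingale increments on a net of frequencies follows [9, 3, 6]. Symmetrization and the bound for a maximum of Rademacher sums are classical [10], and symmetrization also appears in [1, §5.2]. Bounding an expected maximum by its own square root is a familiar device; see Rudelson [11]. The use of van der Corput estimates together with the largest cell mass, and the projection onto a normal line, appear in [6, 1]. Lemma 3 is an inequality version of the classical necessary condition for fixed points of the smoothing transform [12, 13] (see also [14]), and we prove it directly. The exponents $\gamma_p$ are those of the classical $L^p$ spectrum [15].

## 2. Elementary facts

Constants $C,c>0$ may depend on the law of $X$, on $f$ and on fixed exponents, but on nothing else.

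We have $\rho(1)=1$, and $\rho(q)\ge2^{1-q}$ for $q\ge1$ by Jensen's inequality. Hence

$$0\le\gamma_2\le\tfrac12,\qquad 0\le\gamma_p\le\gamma_\infty\le1. \tag{3}$$

Let $\ell_{n,p}$ be the $\ell^p$ norm of the vector $(L_u)_{|u|=n}$. By independence, $\mathbb E\,\ell_{n,q}^q=\rho(q)^n$. For $1\le q<p$ it follows that $\mathbb E\,\ell_{n,p}\le\mathbb E\,\ell_{n,q}\le\rho(q)^{n/q}$. Thus

$$\mathbb E\,\ell_{n,p}\le2^{-\gamma_pn}\qquad(1<p\le\infty). \tag{4}$$

For $x>0$ we have $x^q=xe^{(q-1)\log x}\ge x-(1-q)x\log x$. So (KP) gives

$$\rho(q)>1\qquad(0\le q<1). \tag{5}$$

This is our only use of (KP), and it is not needed before Section 5.

## 3. A maximal inequality

For $g\in L^1([0,1];\mathbb C)$, let $g_u$ be the average of $g$ over $I_u$, so that $\mu_n(g)=\sum_{|u|=n}L_ug_u$. Define

$$S_n(g)=\Big(\sum_{|u|=n}L_u^2\,|g_u|^2\Big)^{1/2}.$$

**Lemma 1.** *Let $\mathcal G$ be a deterministic family of at most $m$ integrable functions, where $m\ge2$. For every $N\ge0$,*

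$$\mathbb E\max_{g\in\mathcal G}|\mu_N(g)|\le C\sqrt{\log m}\ \sum_{n=0}^N\mathbb E\max_{g\in\mathcal G}S_n(g).$$

*Proof.* Let $\varepsilon_j$ be finitely many independent uniform signs. Let $y_j(g)$ be real numbers with $\sum_jy_j(g)^2\le S^2$ for all $g\in\mathcal G$. For $\lambda>0$, Jensen's inequality gives

$$\exp\Big(\lambda\,\mathbb E\max_g\Big|\sum_j\varepsilon_jy_j(g)\Big|\Big)\le2\sum_g\prod_j\cosh(\lambda y_j(g))\le2m\,e^{\lambda^2S^2/2}.$$

Taking $\lambda=\sqrt{\log m}/S$ yields $\mathbb E\max_g|\sum_j\varepsilon_jy_j(g)|\le CS\sqrt{\log m}$. The same bound follows for complex $y_j(g)$ by taking real and imaginary parts.

Now let $Y_j=(Y_j(g))_{g\in\mathcal G}$ be independent integrable random vectors, and let $(Y_j')$ be an independent copy of $(Y_j)$. Take the signs independent of both families. Using Jensen's inequality, the symmetry of $Y_j-Y_j'$, and then the preceding bound conditionally on $(Y_j)$, we get

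$$\begin{aligned}
\mathbb E\max_g\Big|\sum_j\big(Y_j(g)-\mathbb EY_j(g)\big)\Big|
&\le\mathbb E\max_g\Big|\sum_j\varepsilon_j\big(Y_j(g)-Y_j'(g)\big)\Big|\\
&\le2\,\mathbb E\max_g\Big|\sum_j\varepsilon_jY_j(g)\Big|\\
&\le C\sqrt{\log m}\ \mathbb E\max_g\Big(\sum_j|Y_j(g)|^2\Big)^{1/2}.
\end{aligned}\tag{6}$$

Since $g_u=\frac12(g_{u0}+g_{u1})$, for $n\ge1$ we have

$$\mu_n(g)-\mu_{n-1}(g)=\sum_{i=0}^1\ \sum_{|u|=n-1}\big(L_{ui}-\tfrac12L_u\big)g_{ui}.$$

Fix $i$ and condition on the weights $X(v)$ with $|v|<n-1$. The vectors $(L_{ui}g_{ui})_{g\in\mathcal G}$, $|u|=n-1$, are then independent, with means $(\frac12L_ug_{ui})_{g\in\mathcal G}$. Applying (6) for $i=0$ and $i=1$ gives

$$\mathbb E\max_g|\mu_n(g)-\mu_{n-1}(g)|\le C\sqrt{\log m}\ \mathbb E\max_gS_n(g).$$

Sum over $1\le n\le N$ and note that $|\mu_0(g)|=S_0(g)$. ∎

## 4. Lower bounds

Put $e_\xi(t)=e^{-2\pi i\xi t}$ for the interval and $e_\xi(t)=e^{-2\pi i\xi\cdot f(t)}$ for the curve. Then $\mu(e_\xi)$ equals $\widehat\mu(\xi)$ or $\widehat\nu(\xi)$, respectively.

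Fix $R\ge2$, and let $\Lambda$ be a maximal $R^{-1}$-separated subset of $\{R\le|\xi|\le2R\}$. It has at most $CR^4$ points. The function $\xi\mapsto\mu(e_\xi)$ is $CM$-Lipschitz, and $\mathbb EM\le1$. By weak convergence and Fatou's lemma,

$$\mathbb E\sup_{R\le|\xi|\le2R}|\mu(e_\xi)|\le\frac CR+\sup_N\,\mathbb E\max_{\xi\in\Lambda}|\mu_N(e_\xi)|. \tag{7}$$

### The interval

*Proof of (1).* If $\gamma_2=0$, use $|\widehat\mu|\le M$. Otherwise $0<\gamma_2\le\frac12$. For $\xi\in\Lambda$ and $|u|=n$, direct integration gives $|(e_\xi)_u|\le\min(1,2^n/R)$. Hence $S_n(e_\xi)\le\min(1,2^n/R)\,\ell_{n,2}$. By Lemma 1 and (4),

$$\mathbb E\max_{\xi\in\Lambda}|\mu_N(e_\xi)|\le C\sqrt{\log R}\,\sum_{n\ge0}\min(1,2^n/R)\,2^{-\gamma_2n}\le CR^{-\gamma_2}\sqrt{\log R}.$$

Now apply (7). ∎

### The curve

We need the following form of van der Corput's lemma. For the circle, $T_\xi$ can be taken to be the set of stationary points of the phase.

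**Lemma 2.** *There is an integer $K$ with the following property. For every $\xi\ne0$ there is a set $T_\xi\subset[0,1]$ with $1\le\#T_\xi\le K$ such that, for every interval $I\subset[0,1]$ and every $t\in I$,*

$$\Big|\frac1{|I|}\int_Ie_\xi\Big|^2\le\frac{C}{|\xi|\,|I|\operatorname{dist}(t,T_\xi)}.$$

*Proof.* Put $\psi=\xi\cdot f'/|\xi|$. Since $\det(f',f'')\ne0$, compactness gives $|\psi|+|\psi'|\ge4c$, with $c>0$ independent of $\xi$. Cut $[0,1]$ into $K$ closed intervals on which $f'$ and $f''$ vary by at most $c$. On each piece, either $|\psi|\ge c$ throughout or $|\psi'|\ge c$ throughout.

Form $T_\xi$ by choosing a minimum point of $|\psi|$ in each piece, and put $D(t)=\operatorname{dist}(t,T_\xi)$. Then $|\psi|\ge cD$. On a piece of the first kind this holds because $D\le1$. On a piece of the second kind, $|\psi|$ grows at rate at least $c$ away from its minimum point.

If $D\ge r>0$ on an interval $J$, integration by parts gives

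$$\Big|\int_Je_\xi\Big|\le\frac1{2\pi|\xi|}\Big(\frac2{cr}+\int_J\frac{|\psi'|}{\psi^2}\Big)\le\frac C{|\xi|\,r}. \tag{8}$$

Indeed, the part of $J$ in each piece contributes at most $C/r$ to the last integral. For the first kind we have $\psi^2\ge c^2r$ there, and for the second kind $1/\psi$ is monotone there.

Suppose $D(t)>2|I|$. Then (8) applies to $I$ with $r=D(t)/2$. This bounds the modulus of the average of $e_\xi$ by the required quantity. Since that modulus is at most $1$, it also bounds its square.

Suppose $D(t)\le2|I|$. Remove from $I$ the points within $r=|\xi|^{-1/2}$ of $T_\xi$, a set of measure at most $2Kr$. Applying (8) to the at most $K+1$ remaining intervals gives $|\int_Ie_\xi|\le C|\xi|^{-1/2}$. So the squared average is at most $C/(|\xi||I|^2)\le2C/(|\xi||I|D(t))$. ∎

*Proof of (2).* Fix $0<a<\gamma_\infty$, so that $a<1$. Put $k_z(t)=|t-z|^{-a}$ and consider the family

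$$\mathcal G=\{R^{a/2}e_\xi:\ \xi\in\Lambda\}\ \cup\ \{k_z:\ z\in T_\xi,\ \xi\in\Lambda\}.$$

It consists of at most $CR^4$ integrable functions. Let

$$U_n=\max_{g\in\mathcal G}|\mu_n(g)|.$$

This is a submartingale, so $\mathbb EU_n$ is finite and nondecreasing in $n$.

For $|u|=n$ and $\xi\in\Lambda$ we have

$$|(k_z)_u|^2\le C2^{an}(k_z)_u,\qquad |(R^{a/2}e_\xi)_u|^2\le C2^{an}\sum_{z\in T_\xi}(k_z)_u. \tag{9}$$

The first bound holds because $\int_Ik_z\le C|I|^{1-a}$ for every interval $I$. For the second, use $|(e_\xi)_u|^2\le|(e_\xi)_u|^{2a}$, raise the bound of Lemma 2 to the power $a$, and average over $t\in I_u$.

Multiply (9) by $L_u^2\le\ell_{n,\infty}L_u$ and sum over $|u|=n$. Since $\sum_{|u|=n}L_u(k_z)_u=\mu_n(k_z)\le U_n$ whenever $k_z\in\mathcal G$, we obtain

$$\max_{g\in\mathcal G}S_n(g)^2\le C\,2^{an}\,\ell_{n,\infty}\,U_n.$$

Lemma 1, the Cauchy–Schwarz inequality and (4) now give

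$$\mathbb EU_N\le C\sqrt{\log R}\,\sum_{n=0}^N2^{(a-\gamma_\infty)n/2}\sqrt{\mathbb EU_n}\le C\sqrt{\log R}\,\sqrt{\mathbb EU_N}.$$

Hence $\mathbb EU_N\le C\log R$ for every $N$. Since $\max_{\xi\in\Lambda}|\mu_N(e_\xi)|\le R^{-a/2}U_N$, inequality (2) follows from (7). ∎

### Almost sure decay

Let $0<\sigma<2\gamma_2$ for the interval, or $0<\sigma<\gamma_\infty$ for the curve. By (1) or (2), the sum

$$\sum_{j\ge1}2^{\sigma j/2}\sup_{2^j\le|\xi|\le2^{j+1}}|\mu(e_\xi)|$$

has finite expectation. So almost surely $|\mu(e_\xi)|=O(|\xi|^{-\sigma/2})$. Taking all rational $\sigma$, we conclude that almost surely

$$\dim_F\mu\ge2\gamma_2,\qquad\dim_F\nu\ge\gamma_\infty. \tag{10}$$

## 5. Upper bounds

### An inequality for the smoothing transform

**Lemma 3.** *Let $Z,Z_0,Z_1,A_0,A_1$ be almost surely finite nonnegative random variables with*

$$Z\ge A_0Z_0+A_1Z_1,\qquad\mathbb P(Z>0)>0.$$

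*Suppose that $Z_0$, $Z_1$ and $(A_0,A_1)$ are independent, and that $Z_0$ and $Z_1$ have the law of $Z$. Then, for some $\theta\in[0,1]$,*

$$\mathbb E\sum_{i:\,A_i>0}A_i^\theta\le1.$$

*Proof.* Let $\varphi(t)=\mathbb E(1-e^{-tZ})$ for $t\ge0$. This function is continuous, increasing and concave, with $\varphi(0)=0$ and $0<\varphi(t)<1$ for $t>0$. Independence gives

$$1-\varphi(t)\le\mathbb E\big[(1-\varphi(tA_0))(1-\varphi(tA_1))\big].$$

With $t=e^{-x}$, this rearranges to

$$\mathbb E\big[Q_x(A_0,0)+Q_x(A_1,A_0)\big]\le1,\qquad 
Q_x(\alpha,\beta):=\frac{\varphi(\alpha e^{-x})}{\varphi(e^{-x})}\big(1-\varphi(\beta e^{-x})\big)\ge0. \tag{11}$$

We shall average this over $x$.

Since $\varphi(t)$ increases and $\varphi(t)/t$ decreases, the function $h(x)=-\log\varphi(e^{-x})$ is increasing and $1$-Lipschitz. Choose a sequence $\tau\to\infty$ along which $h(\tau)/\tau$ converges, and call the limit $\theta\in[0,1]$. All limits below are taken along this sequence.

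Fix $\alpha=e^{-y}>0$ and $\beta\ge0$. Then

$$\frac1\tau\int_0^\tau\log\frac{\varphi(\alpha e^{-x})}{\varphi(e^{-x})}\,dx
=\frac1\tau\int_0^\tau\big(h(x)-h(x+y)\big)dx
=\frac1\tau\int_0^y\big(h(x)-h(\tau+x)\big)dx\longrightarrow-\theta y.$$

Also $\log(1-\varphi(\beta e^{-x}))\to0$ as $x\to\infty$. So the average of $\log Q_x(\alpha,\beta)$ over $[0,\tau]$ tends to $\theta\log\alpha$. By Jensen's inequality,

$$\liminf\frac1\tau\int_0^\tau Q_x(\alpha,\beta)\,dx\ge\alpha^\theta.$$

Average (11) over $x\in[0,\tau]$ and apply Fatou's lemma. ∎

Let $M^{(u)}$ be the total mass of the cascade built from the subtree rooted at $u$, and put

$$w_u=L_uM^{(u)}=\lim_{n\to\infty}\mu_n(I_u).$$

Then $\sum_{|u|=n}w_u=M$ for every $n$. By weak convergence, $w_u\le\mu(\overline{I_u})$.

**Proposition 4.** *Let $1<p<\infty$ and $s>\gamma_p$. Almost surely on $\{M>0\}$,*

$$Z_{p,s}:=\sum_{n\ge0}2^{spn}\sum_{|u|=n}w_u^p=\infty.$$

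*Proof.* Write $Z=Z_{p,s}$, and let $Z^{(0)},Z^{(1)}$ be the same sums for the two subtrees of the root. Then

$$M=\sum_{i:\,X_i>0}X_iM^{(i)},\qquad Z=M^p+\sum_{i:\,X_i>0}(2^sX_i)^pZ^{(i)}. \tag{12}$$

Let $G$ be the probability generating function of $\#\{i:X_i>0\}$. By (12) and independence, the numbers

$$x_0=\mathbb P(M=0),\qquad x_1=\mathbb P(Z<\infty),\qquad 1$$

are all roots of $G(x)-x$. This polynomial has degree at most two, and it is nonzero because $G'(1)=\rho(0)>1$ by (5). So it has at most two roots.

Suppose that $\mathbb P(M>0,\,Z<\infty)>0$. Since $M=0$ implies $Z=0$, we have $x_0<x_1$, and therefore $x_1=1$. Also $Z\ge M^p$ is positive with positive probability. So Lemma 3 applies to (12) with $A_i=(2^sX_i)^p$. It gives $q=p\theta\in[0,p]$ with

$$2^{sq}\rho(q)\le1.$$

By (5) we must have $q\ge1$. Hence $s\le-q^{-1}\log_2\rho(q)\le\gamma_p$, a contradiction. (If $q=p$, the last inequality holds because $\rho(p)<\infty$ makes $\rho$ continuous on $[1,p]$, by dominated convergence.) ∎

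### Completion of the proof

Fix a realization for which $M>0$, (10) holds, and $Z_{p,s}=\infty$ for all integers $p\ge2$ and all rationals $s>\gamma_p$. Almost every realization with $M>0$ has these properties. The rest of the argument is deterministic.

We use one standard computation. Let $\eta$ be a finite measure on $\mathbb R^d$ with $|\widehat\eta(\xi)|\le B|\xi|^{-a/2}$ for all $\xi\neq0$, where $0<a<d$. Then for all $r>0$,

$$\begin{aligned}
(\eta\times\eta)\{|x-y|\le r\}&\le e^\pi\iint e^{-\pi|x-y|^2/r^2}d\eta(x)\,d\eta(y)\\
&=e^\pi r^d\int|\widehat\eta(\xi)|^2e^{-\pi r^2|\xi|^2}d\xi\ \le\ CB^2r^a.
\end{aligned}\tag{13}$$

Since $\widehat\eta$ is bounded, such a $B$ exists whenever $0<a<\dim_F\eta$.

*Proof of (a).* If $0<s<a<\dim_F\mu$, summing (13) over dyadic $r$ shows that $\iint|x-y|^{-s}d\mu\,d\mu<\infty$. This integral is at least $2^{sn}\sum_{|u|=n}\mu(I_u)^2$ for every $n$ and every $s>0$. Together with (10), these two facts give

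$$2\gamma_2\le\dim_F\mu\le\dim_E\mu\le\dim_2\mu.$$

Each $\overline{I_u}$ is covered by $I_u$ and its right neighbour, so

$$\sum_{|u|=n}w_u^2\le4\sum_{|u|=n}\mu(I_u)^2.$$

If $\dim_2\mu>2s$ for some rational $s>\gamma_2$, this would give $Z_{2,s}<\infty$. Hence $\dim_2\mu\le2\gamma_2$. ∎

*Proof of (b).* First we check that $\dim_F\nu\le1$. If $0<a<\dim_F\nu$, the Cauchy–Schwarz inequality and (13) with $d=2$ give

$$2^{-n}M^2\le\sum_{|u|=n}\mu(I_u)^2\le(\nu\times\nu)\{|x-y|\le\|f'\|_\infty2^{-n}\}=O(2^{-an}),$$

so $a\le1$.

Now suppose that $\gamma_\infty<a<\dim_F\nu$. Then $a<1$, and $|\widehat\nu(\xi)|\le B|\xi|^{-a/2}$ for some $B$.

Given $u$ with $|u|=n$, choose a unit vector $\omega$ orthogonal to $f'$ at some point of $I_u$. Let $\eta$ be the image of $\mu$ under $t\mapsto\omega\cdot f(t)$, so that $\widehat\eta(\zeta)=\widehat\nu(\zeta\omega)$ for $\zeta\in\mathbb R$. By Taylor's formula, this map sends $\overline{I_u}$ into an interval of length $\|f''\|_\infty4^{-n}$. So (13) with $d=1$ gives

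$$w_u^2\le\mu(\overline{I_u})^2\le CB^2\,4^{-an},$$

uniformly in $u$. Choose a rational $s\in(\gamma_\infty,a)$ and an integer $p\ge2$ with $p(a-s)>1$. Then

$$Z_{p,s}\le CB^p\sum_{n\ge0}2^{n-p(a-s)n}<\infty.$$

This is impossible, because $s>\gamma_\infty\ge\gamma_p$. Hence $\dim_F\nu\le\gamma_\infty$, and (10) gives equality. ∎

## 6. The theorems of [1] as special cases

**The interval theorem** [1, Theorem 1.3]. Conditions (B) and (KP) are what [1] calls energy-admissibility. The exponent $D_E(X)$ there is the supremum of those $s\in(0,1)$ for which $2^{qs/2}\rho(q)<1$ for some $q\in(0,2)$. By (5) and $\rho(1)=1$, only $q>1$ can occur. With (3), this gives $D_E(X)=2\gamma_2$. So the theorem is part (a).

**The circle theorem** [1, Theorem 1.7]. Take $f(t)=(\cos2\pi t,\sin2\pi t)$ and $X_i=W_i/2$, where $W_0,W_1$ are independent copies of $W\ge0$. Then (B) and (KP) read

$$\mathbb EW=1,\qquad\mathbb E[W\log_2^+W]<\infty,\qquad\mathbb E[W\log_2W]<1.$$

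Since $\rho(q)=2^{1-q}\,\mathbb EW^q$, part (b) gives, almost surely on non-extinction,

$$\dim_F\nu=\sup_{q>1}\max\Big\{0,\ \frac{q-1-\log_2\mathbb EW^q}{q}\Big\}.$$

The decay statements accompanying these two theorems were proved at the end of Section 4.

**The annular theorem** [1, Theorem 1.9]. Its hypotheses, for a canonical cascade on the circle, are (B) and $\rho(r)\le2^{-r(s+\delta)}$ for some $0<s<1$, $r>1$ and $\delta>0$. They imply $\gamma_\infty\ge s+\delta$. Markov's inequality and (2) with $a=s+\delta/2$ give

$$\mathbb P\Big(\sup_{2^n\le|\xi|\le2^{n+1}}|\widehat\nu(\xi)|>2^{-sn/2}\Big)\le Cn\,2^{-\delta n/4}\qquad(n\ge1),$$

which implies the estimate stated there.
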